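\documentclass[reqno]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{corx}[thmx]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{ex}[equation]{Example}
\newtheorem{rem}[equation]{Remark}
\newtheorem{chunk}[equation]{}

\newcommand{\C}{\mathscr{C}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\m}{\mathfrak{m}}
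\newcommand{\p}{\mathfrak{p}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\Der}{\mathsf{D}}
\newcommand{\iHom}{\underline{\mathrm{Hom}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Loc}{Loc}
\DeclareMathOperator{\thick}{thick}
\DeclareMathOperator{\Nil}{Nil}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\cone}{cone}

\title{Rigidity and Grothendieck duality via uniform nilpotence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Peirce and Williamson showed that a proxy-small geometric functor detects the rigid objects of its torsion category, and satisfies Grothendieck duality on them. We prove both results for all geometric functors of bounded exponent, a uniform tensor-nilpotence condition which also covers descendable and faithfully flat extensions. This condition is necessary and sufficient for rigidity to be detected in countable families. For an arbitrary geometric functor out of the derived category of a Noetherian scheme, we show that the two conclusions are equivalent to each other and to a valuative criterion. If the scheme is local, or quasi-excellent of finite dimension, they are equivalent to bounded exponent. In particular, a morphism to a Noetherian scheme reflects perfect complexes if and only if it is universally submersive.
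\end{abstract}

\subjclass[2020]{18G80, 18F99, 13D09, 14F08}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Rigid objects are the finite objects of a tensor-triangulated (`tt') category, and the ones to which the standard duality isomorphisms apply. In practice they are recognised after base change, for instance to a residue field or to a cover. In this paper we ask which functors can be used in this way. Our starting point is a sufficient condition due to Peirce--Williamson~\cite{PW}. We replace it by a weaker condition, which we prove to be necessary as well in two senses.

\subsection*{The context}
Let $f^*\colon\C\to\D$ be a geometric functor between rigidly-compactly generated tt-categories, with adjoints $f^*\dashv f_*\dashv f^!$, and put $\omega_f=f^!\1$. Balmer--Dell'Ambrogio--Sanders~\cite{BDS} proved that Grothendieck duality $\omega_f\otimes f^*M\simeq f^!M$ holds naturally in all $M$ exactly when $f_*$ preserves compact objects.

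Following Dwyer--Greenlees--Iyengar~\cite{DGI}, Peirce--Williamson call $f^*$ \emph{proxy-small} if the localising ideal $\Gamma_f\C=\Loc_\otimes(f_*\1)$ is generated by compact objects which lie in $\thick_\otimes(f_*\1)$. For such a functor, their first two main theorems \cite[\S4.2]{PW} say that:
\begin{enumerate}
\item[(i)] $f^*M$ is rigid if and only if $\Gamma_fM$ is rigid in $\Gamma_f\C$;
\item[(ii)] Grothendieck duality holds for these objects $M$.
\end{enumerate}
The model for (i) is the work of Benson--Iyengar--Krause--Pevtsova~\cite{BIKP} in local algebra. Some hypothesis on $f^*$ is needed, but proxy-smallness excludes even the completion $\Z_{(p)}\to\Z_p$.

To discuss (i) for an arbitrary functor, we say that $f^*$ \emph{detects rigidity} if there is a set $\W$ of compact objects such that, for all $M$, the object $f^*M$ is rigid if and only if $\Gamma_\W M$ is rigid in $\Gamma_\W\C=\Loc_\otimes(\W)$. This torsion category is then determined by $f^*$.

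\subsection*{Summary of main results}
\begin{enumerate}
\item Statements (i) and (ii) hold for every functor of bounded exponent, see Theorem~\ref{A}.
\item Bounded exponent is equivalent to the validity of (i) in families, see Theorem~\ref{B}.
\item Over any Noetherian scheme, we determine exactly which geometric functors satisfy (i), and which satisfy (ii), see Theorem~\ref{C}.
\end{enumerate}

\subsection*{Grothendieck duality via uniform nilpotence}
We say that $f^*$ has \emph{bounded exponent} if there are a compact object $W$ with $\Loc_\otimes(f^*W)=\D$ and an integer $n$ such that
\[
f^*\zeta=0\quad\Longrightarrow\quad W\otimes\zeta^{\otimes n}=0
\]
for every map $\zeta$ between compact objects of $\C$. We call $W$ a \emph{witness}. Proxy-small functors have bounded exponent, and for them $\Gamma_W\C=\Loc_\otimes(f_*\1)$. Descendable functors and faithfully flat ring maps also have bounded exponent.

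\begin{thmx}[Theorems~\ref{thm:rigid} and~\ref{thm:GD}]\label{A}
Let $f^*\colon\C\to\D$ be a geometric functor of bounded exponent with witness $W$. The following are equivalent for $M\in\C$:
\begin{enumerate}
\item $f^*$ inverts the map $\rho_{M,N}\colon DM\otimes N\to\iHom(M,N)$ for all $N\in\C$;
\item $\Gamma_WM$ is rigid in the torsion category $\Gamma_W\C$;
\item $\Lambda_WM$ is rigid in the complete category $\Lambda_W\C$;
\item $f^*M$ is rigid;
\item $W\otimes M$ is compact.
\end{enumerate}
When they hold, the canonical map $f^!X\otimes f^*M\to f^!(X\otimes M)$ is an isomorphism for all $X\in\C$.
\end{thmx}

The proof in \cite{PW} moves a natural isomorphism from $f_*\1$ to $W$ by a thick subcategory argument. That route is not available here, since $W$ need not be finitely built from the image of $f_*$. We instead approximate $M$ by compact objects and show that the error terms become phantom.

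If $f^*$ is a functor of $\infty$-categories, then applying it termwise to sequences of compact objects gives a geometric functor $f^*_\N\colon\mathrm{Ind}(\prod_\N\C^c)\to\mathrm{Ind}(\prod_\N\D^c)$. This yields a converse with no restriction on $\C$ or $\D$.

\begin{thmx}[Theorem~\ref{thm:families}]\label{B}
An enhanced geometric functor $f^*$ has bounded exponent if and only if $f_\N^*$ detects rigidity.
\end{thmx}

\subsection*{A valuative criterion}
In algebraic geometry there is a converse for a single functor. Let $X$ be a Noetherian scheme and $f^*\colon\Der(X)\to\D$ a geometric functor on its quasi-coherent derived category. Put $Z_f=\{x\in X\mid f^*\kappa(x)\neq0\}$. An \emph{arc in $Z_f$} is a map $v\colon\Spec V\to X$ from a discrete valuation ring whose generic point lands in $Z_f$. We say that $f^*$ \emph{lifts} $v$ if $V\to v^*f_*\1$ is a pure monomorphism. For pullback along an affine morphism, this says that the specialisation in $\Spec V$ lifts to the fibre product.

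We call $f^*$ \emph{proxy-descendable} if it satisfies the definition of proxy-smallness with thick ideals allowed to absorb tensor products with \emph{all} objects, rather than only the rigid ones.

\begin{thmx}[Theorem~\ref{thm:valuative}]\label{C}
Let $X$ be a Noetherian scheme and let $f^*\colon\Der(X)\to\D$ be any geometric functor. The following are equivalent:
\begin{enumerate}
\item $f^*$ detects rigidity;
\item whenever $f^*M$ is rigid, $f^*\rho_{M,N}$ is an isomorphism for all $N$;
\item whenever $f^*M$ is rigid, there is some isomorphism $\omega_f\otimes f^*M\simeq f^!M$;
\item $f^*$ lifts every arc in $Z_f$.
\end{enumerate}
If $X$ is local, or quasi-excellent of finite Krull dimension, these are also equivalent to:
\begin{enumerate}
\item[(5)] $f^*$ has bounded exponent;
\item[(6)] $f^*$ is proxy-descendable.
\end{enumerate}
\end{thmx}

Nothing is assumed about $\D$, and no enhancement is needed. The conservative case gives the following.

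\begin{corx}[Corollary~\ref{cor:submersive}]\label{Dcor}
Let $g\colon Y\to X$ be a morphism from a quasi-compact quasi-separated scheme to a Noetherian scheme. Then $g^*\colon\Der(X)\to\Der(Y)$ reflects perfect complexes if and only if $g$ is universally submersive. If $X$ is local, or quasi-excellent of finite Krull dimension, this holds if and only if $g$ is descendable.
\end{corx}

\subsection*{Related work and outlook}
Descendability is due to Mathew~\cite{Mathew}, and it is known that descendable functors reflect compactness \cite[Proposition 7.16]{BCHNPS}. For a single functor, the case $W=\1$ of bounded exponent is the pure descendability of Castellana--G\'omez~\cite{CG}, who use it to prove conservativity. Bhatt--Scholze~\cite{BS} proved that finite type universal submersions of Noetherian schemes are descendable, and we use their theorem.

The proof of Theorem~\ref{C} has two halves. The first constructs, from an arc which does not lift, an object violating both (i) and (ii). The second is a uniform nilpotence statement, Proposition~\ref{prop:uniform}, which is a relative of the uniform Brian\c{c}on--Skoda theorem of Ma--McDonald--R.G.--Schwede~\cite{MMRS}. We borrow their strategy of combining Gabber's uniformisation with derived splittings on blow-ups. The combination of Gabber's theorem with descendability goes back to Aoki~\cite{AokiGen}. Descendability in the birational setting is also the subject of the recent preprint~\cite{Bir}, with which we have not made a detailed comparison. It may overlap with Proposition~\ref{prop:uniform} and with the descendability of submersions in Corollary~\ref{Dcor}, and we claim no priority for these two statements.

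We do not obtain a necessary and sufficient condition for a \emph{single} functor out of an arbitrary tt-category to detect rigidity. Bounded exponent is not such a condition: Example~\ref{ex:perfect} shows that its necessity fails over non-Noetherian rings.

\section{Tensor-triangular background}

This section fixes notation and collects the standard facts which we use.

\begin{chunk}
All tt-categories are rigidly-compactly generated, apart from the torsion and complete categories of (\ref{torsion}). We write $DM=\iHom(M,\1)$, so that $M$ is rigid when $\rho_{M,N}\colon DM\otimes N\to\iHom(M,N)$ is invertible for all $N$. As in \cite{PW}, $\thick_\otimes(-)$ is closed under tensoring with rigid objects and $\Loc_\otimes(-)$ under tensoring with all objects. A set of objects \emph{generates} $\C$ if the localising ideal it generates is $\C$. A compact object of $\Loc_\otimes(\W)$, where $\W\subseteq\C^c$, lies in the thick ideal generated by finitely many members of $\W$. We write $N^{(\N)}$ for a countable coproduct of copies of $N$. It is compact only if $N=0$.
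\end{chunk}

\begin{chunk}
A \emph{geometric functor} is a coproduct-preserving tt-functor $f^*\colon\C\to\D$. By \cite[Proposition 2.15]{BDS} there are natural isomorphisms
\[
X\otimes f_*Y\simeq f_*(f^*X\otimes Y),\qquad
\iHom(X,f_*Y)\simeq f_*\iHom(f^*X,Y),\qquad
f_*f^!X\simeq\iHom(f_*\1,X).
\]
\end{chunk}

\begin{chunk}\label{phantom}
A map is \emph{phantom} if its composite with every map from a compact object is zero. Let $H$ be a coproduct-preserving homological functor from $\C$ to abelian groups. Then $H$ annihilates phantom maps, and every element of $H(J)$ comes from $H(a)$ for some map $\alpha\colon a\to J$ with $a$ compact, see \cite[\S2]{Krause}. It follows that geometric functors and the functors $Y\otimes-$ preserve phantom maps. It also follows that a map from a compact object to $g^*J$, with $g^*$ geometric, factors through $g^*\alpha$ for some such $\alpha$. Likewise a map from a compact object to $J^{\otimes n}$ factors through some $\alpha^{\otimes n}$.
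\end{chunk}

\begin{chunk}\label{torsion}
A set $\W$ of compact objects determines a torsion category $\Gamma_\W\C=\Loc_\otimes(\W)$, a triangle $\Gamma_\W\1\to\1\to L_\W\1$ of idempotents, and functors $\Gamma_\W=\Gamma_\W\1\otimes-$ and $\Lambda_\W=\iHom(\Gamma_\W\1,-)$. Both functors are closed strong monoidal onto their images $\Gamma_\W\C$ and $\Lambda_\W\C$, and they restrict to inverse monoidal equivalences between these. Moreover $\Gamma_\W N=0$ if and only if $W\otimes N=0$ for all $W\in\W$. See \cite[Theorem 3.3.5]{HPS} and \cite[\S3.1]{PW}.

If $f^*$ is geometric, then $f^*\W$ generates $\D$ if and only if $f^*L_\W\1=0$. Indeed, $f^*\W\otimes f^*L_\W\1=0$ and $f^*\Gamma_\W\1\in\Loc_\otimes(f^*\W)$. In this case $f^*\Gamma_\W\simeq f^*$, and $f^*W$ generates $\D$ for some finite direct sum $W$ of members of $\W$.
\end{chunk}

The next lemma is well known, compare \cite{BIKP} and \cite[\S4.2]{PW}.

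\begin{lem}\label{lem:localrigid}
Let $\W\subseteq\C^c$ and $M\in\C$. The following are equivalent:
\begin{enumerate}
\item $\Gamma_\W\rho_{M,N}$ is an isomorphism for all $N$;
\item $\Gamma_\W M$ is rigid in $\Gamma_\W\C$;
\item $\Lambda_\W M$ is rigid in $\Lambda_\W\C$;
\item $W\otimes M$ is compact for all $W\in\W$.
\end{enumerate}
\end{lem}
\begin{proof}
The functor $\Gamma_\W\colon\C\to\Gamma_\W\C$ is closed monoidal and essentially surjective, so it identifies $\Gamma_\W\rho_{M,N}$ with $\rho_{\Gamma_\W M,\Gamma_\W N}$. This gives (1)$\Leftrightarrow$(2), and (2)$\Leftrightarrow$(3) follows from (\ref{torsion}). Finally $\rho_{W\otimes M,N}$ is identified with $DW\otimes\rho_{M,N}$, and $W$ and $DW$ generate the same thick ideal. This gives (1)$\Leftrightarrow$(4).
\end{proof}

\section{Geometric functors of bounded exponent}

We now introduce our hypothesis and compare it with proxy-smallness. Throughout, $f^*\colon\C\to\D$ is a geometric functor.

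\begin{chunk}
Put $A_f=f_*\1$. It is a commutative monoid in $\C$, and we complete its unit to a triangle
\[
I_f\xrightarrow{\ \xi_f\ }\1\longrightarrow A_f.
\]
A map $u$ is \emph{$f^*$-null} if $f^*u=0$. By the triangle identity, $f^*$ sends the unit to a split monomorphism. Hence $\xi_f$ is $f^*$-null. Moreover $f^*u$ is a retract of $f^*(A_f\otimes u)$, while $A_f\otimes u\simeq f_*f^*u$. So $u$ is $f^*$-null if and only if $A_f\otimes u=0$.
\end{chunk}

\begin{lem}\label{lem:factor}
A composite $X_0\to\dots\to X_n$ of $n$ maps which are $f^*$-null factors through $\xi_f^{\otimes n}\otimes X_n$. In particular, if $\theta\colon X\to Y$ is $f^*$-null, then $\theta^{\otimes n}$ factors through $\xi_f^{\otimes n}\otimes Y^{\otimes n}$.
\end{lem}
\begin{proof}
If $u\colon X\to Y$ is $f^*$-null, then its composite with $Y\to A_f\otimes Y$ is adjoint to $f^*u=0$. So $u$ factors through $\xi_f\otimes Y$. The first claim follows by induction, using the identity
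\[
u\circ(\xi_f^{\otimes i}\otimes X)=(\xi_f^{\otimes i}\otimes Y)\circ(I_f^{\otimes i}\otimes u).
\]
For the second, write $\theta^{\otimes n}$ as a composite of $n$ maps, each applying $\theta$ to one tensor factor.
\end{proof}

\begin{defn}
A compact object $W$ has \emph{exponent at most $n$} if $W\otimes\zeta^{\otimes n}=0$ for every $f^*$-null map $\zeta$ in $\C^c$. By duality it suffices to consider maps $\zeta\colon\1\to a$. The functor $f^*$ has \emph{bounded exponent}, with \emph{witness} $W$, if $W$ has finite exponent and $f^*W$ generates $\D$.
\end{defn}

\begin{lem}\label{lem:exponent}
A compact object $W$ has exponent at most $n$ if and only if $W\otimes\xi_f^{\otimes n}$ is phantom.
\end{lem}
\begin{proof}
If this map is phantom and $\zeta$ is an $f^*$-null map in $\C^c$, then $W\otimes\zeta^{\otimes n}$ factors through a phantom map by Lemma~\ref{lem:factor}. As its source is compact, it is zero. Conversely, by (\ref{phantom}) a map from a compact object to $W\otimes I_f^{\otimes n}$ factors through $W\otimes\alpha^{\otimes n}$ for some $\alpha\colon a\to I_f$ with $a$ compact. Now apply the hypothesis to $\zeta=\xi_f\alpha$.
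\end{proof}

\begin{chunk}\label{nil}
Let $\theta$ be any map and let $Y'\to Y\to Y''$ be a triangle. If $Y'\otimes\theta^{\otimes r}=0$ and $Y''\otimes\theta^{\otimes s}=0$, then $Y\otimes\theta^{\otimes(r+s)}=0$. Thus the compact objects of finite exponent form a thick ideal. For the same reason
\[
\Nil(f)=\{Y\in\C\mid Y\otimes\xi_f^{\otimes n}=0\text{ for some }n\}
\]
is thick and closed under tensoring with all objects. It contains $f_*\D$ by the projection formula. If $Y\otimes\xi_f^{\otimes n}=0$, then $Y$ is a retract of $Y\otimes\cone(\xi_f^{\otimes n})$, which is finitely built from the objects $Y\otimes I_f^{\otimes i}\otimes A_f$. So $\Nil(f)$ is the smallest thick subcategory which contains $A_f$ and is closed under tensoring with all objects.

The functor $f^*$ is \emph{descendable} if $\1\in\Nil(f)$. We call it \emph{proxy-descendable} if $A_f\in\Loc_\otimes(\W)$ for some set $\W$ of compact objects of $\Nil(f)$. Since $A_f\otimes L_\W\1=0$ if and only if $f^*L_\W\1=0$, it is equivalent by (\ref{torsion}) to ask that $f^*W$ generates $\D$ for some compact $W\in\Nil(f)$.
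\end{chunk}

\begin{prop}\label{prop:implications}
A proxy-small functor is proxy-descendable. A proxy-descendable functor has bounded exponent, with a witness $W$ such that $\Gamma_W\C=\Loc_\otimes(A_f)$.
\end{prop}
\begin{proof}
The first claim holds because $\thick_\otimes(A_f)\subseteq\Nil(f)$. For the second, take a compact $W\in\Nil(f)$ such that $f^*W$ generates. It has finite exponent by Lemma~\ref{lem:exponent}. We have $W\in\Nil(f)\subseteq\Loc_\otimes(A_f)$, and $A_f\in\Gamma_W\C$ because $A_f\otimes L_W\1=0$.
\end{proof}

\section{Torsion rigidity and Grothendieck duality}

This section contains the proofs of Theorems~\ref{A} and~\ref{B}. The main step is a compactness criterion.

\subsection{Descending compactness}
The following is a triangulated form of the fact that finitely presented flat modules are projective.

\begin{lem}\label{lem:twophantoms}
Let $N\xrightarrow{p}N'\xrightarrow{p'}N''$ be phantom maps, each with compact fibre. Then $N$ is compact.
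\end{lem}
\begin{proof}
Choose triangles $\Sigma^{-1}N'\xrightarrow{\delta}b\xrightarrow{\beta}N\xrightarrow{p}N'$ and $b'\xrightarrow{\beta'}\Sigma^{-1}N'\to\Sigma^{-1}N''$, so that $b$ and $b'$ are compact. Since $p$ and $p'$ are phantom, every map from a compact object to $N$ factors through $\beta$, and every map from a compact object to $\Sigma^{-1}N'$ factors through $\beta'$.

Let $\iota\colon b\to c$ be the cone of $\delta\beta'$. Then $c$ is compact, and $\beta=u\iota$ for some $u\colon c\to N$. Let $y\colon x\to b$ be a map with $x$ compact. If $\beta y=0$, then $y$ factors through $\delta$, hence through $\delta\beta'$. So $\beta y=0$ if and only if $\iota y=0$.

Choose $s\colon c\to b$ with $\beta s=u$ and put $e=\iota s$. For $z\colon x\to c$ with $x$ compact, taking $y=sz$ shows that $uz=0$ if and only if $ez=0$. Also $ue=u$. Taking $z=e-1$, we find that $e$ is idempotent. Let $c'$ be the summand of $c$ which it defines. The restriction $c'\to N$ of $u$ is injective on maps from compact objects by the equivalence just proved. It is surjective on such maps because $\beta=ue\iota$. Hence $N\simeq c'$.
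\end{proof}

The auxiliary functor $g^*$ in the next statement will be the identity, except in Section~\ref{sec:valuative} where it is passage to a stalk.

\begin{thm}\label{thm:compact}
Let $f^*\colon\C\to\D$ and $g^*\colon\C\to\C'$ be geometric functors and let $W\in\C^c$. Suppose that $g^*(W\otimes\xi_f^{\otimes n})$ is phantom for some $n$. If $f^*M$ is compact, then $g^*(W\otimes M)$ is compact.
\end{thm}
\begin{proof}
Apply (\ref{phantom}) to the functor $\Hom(f^*M,f^*(-))$ and the identity of $f^*M$. This gives a map $a\to M$ from a compact object which $f^*$ sends to a split epimorphism. Its cone is an $f^*$-null map $M\to M_1$, and $f^*M_1$ is again compact. Iterating, we obtain $f^*$-null maps
\[
M=M_0\longrightarrow M_1\longrightarrow\cdots\longrightarrow M_{2n}
\]
with compact fibres. The composites $M_0\to M_n$ and $M_n\to M_{2n}$ have compact fibres by the octahedral axiom. By Lemma~\ref{lem:factor}, the functor $g^*(W\otimes-)$ sends both to phantom maps. Now apply Lemma~\ref{lem:twophantoms}.
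\end{proof}

\subsection{Rigid objects and Grothendieck duality}
Recall from the introduction what it means for $f^*$ to detect rigidity.

\begin{prop}\label{prop:detect}
A geometric functor $f^*$ detects rigidity if and only if there is a compact object $W$ such that:
\begin{enumerate}
\item[(a)] $f^*W$ generates $\D$;
\item[(b)] $W\otimes M$ is compact whenever $f^*M$ is compact.
\end{enumerate}
One may then take $\W=\{W\}$ in the definition. For any set $\W$ as in the definition we have $\ker f^*=\ker\Gamma_\W$, so $\Gamma_\W\C$ and $\Lambda_\W\C$ depend only on $f^*$.
\end{prop}
\begin{proof}
Suppose that $f^*$ detects rigidity, with set $\W$. Applying the definition to $N^{(\N)}$, and using Lemma~\ref{lem:localrigid}, we see that $f^*N=0$ if and only if $\Gamma_\W N=0$. In particular $f^*L_\W\1=0$, so some finite direct sum $W$ of members of $\W$ satisfies (a). It satisfies (b) by Lemma~\ref{lem:localrigid}.

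Conversely, assume (a) and (b). If $f^*M$ is rigid, then so is $\Gamma_WM$, by (b) and Lemma~\ref{lem:localrigid}. By (a) we have $f^*\Gamma_W\simeq f^*$, so $f^*$ restricts to a strong monoidal functor $\Gamma_W\C\to\D$. Hence if $\Gamma_WM$ is rigid, so is $f^*M$.
\end{proof}

\begin{thm}\label{thm:rigid}
A geometric functor of bounded exponent detects rigidity, and any witness satisfies (a) and (b). If $f^*$ is any geometric functor and $W$ satisfies (a) and (b), then conditions (1)--(5) of Theorem~\ref{A} are equivalent.
\end{thm}
\begin{proof}
A witness satisfies (a) by definition, and (b) by Lemma~\ref{lem:exponent} and Theorem~\ref{thm:compact}. Given (a) and (b), Proposition~\ref{prop:detect} shows that (2)$\Leftrightarrow$(4), and that $f^*$ and $\Gamma_W$ invert the same maps. The remaining equivalences are then Lemma~\ref{lem:localrigid}.
\end{proof}

\begin{rem}
The description of invertible objects in \cite[\S5.2]{PW} extends too. If $f^*$ detects rigidity and $f^*M$ is invertible, then $\Gamma_WM$ is rigid. Its evaluation map is inverted by $f^*$, which is conservative on $\Gamma_W\C$. So $f^*M$ is invertible if and only if $\Gamma_WM$ is.
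\end{rem}

\begin{thm}\label{thm:GD}
Suppose that $f^*$ detects rigidity and that $f^*M$ is rigid. Then the canonical map
\[
\gamma_{X,M}\colon f^!X\otimes f^*M\longrightarrow f^!(X\otimes M)
\]
is an isomorphism for all $X\in\C$. In particular $\omega_f\otimes f^*M\simeq f^!M$.
\end{thm}
\begin{proof}
The map $\gamma_{X,M}$ is adjoint to $f_*(f^!X\otimes f^*M)\simeq f_*f^!X\otimes M\to X\otimes M$, and it is invertible when $M$ is rigid \cite[Proposition 5.4]{FHM}. Take $W$ as in Proposition~\ref{prop:detect}. Associativity of the projection formula gives
\[
\gamma_{X,M\otimes W}=\gamma_{X\otimes M,W}\circ(\gamma_{X,M}\otimes f^*W).
\]
Both $W$ and $M\otimes W$ are rigid, so $\gamma_{X,M}\otimes f^*W$ is invertible. Since $f^*W$ generates $\D$, so is $\gamma_{X,M}$.
\end{proof}

\subsection{Families}
In this subsection only, $f^*$ is \emph{enhanced}: it is a colimit-preserving symmetric monoidal functor between rigidly-compactly generated stable $\infty$-categories. Then $\C_\N=\mathrm{Ind}(\prod_\N\C^c)$ is again rigidly-compactly generated, and its compact objects are the sequences of compact objects of $\C$. Termwise application of $f^*$ extends to a geometric functor $f_\N^*\colon\C_\N\to\D_\N$.

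\begin{thm}\label{thm:families}
The functor $f^*$ has bounded exponent if and only if $f_\N^*$ detects rigidity.
\end{thm}
\begin{proof}
Let $W$ be a witness of exponent at most $n$. A map in $\prod_\N\C^c$ vanishes exactly when all its components do, so the constant sequence at $W$ has exponent at most $n$ for $f_\N^*$. Its image generates $\D_\N$, as one sees by applying the diagonal functor to the relation $\1\in\thick_\otimes(f^*W)$. So $f_\N^*$ detects rigidity by Theorem~\ref{thm:rigid}.

Conversely, let $W=(W_n)$ satisfy (a) and (b) for $f_\N^*$. Projecting to the factors, each $f^*W_n$ generates $\D$. Suppose that no $W_n$ has finite exponent, and choose $f^*$-null maps $\zeta_n\colon\1\to a_n$ in $\C^c$ with $W_n\otimes\zeta_n^{\otimes n}\neq0$. They form an $f_\N^*$-null map $\zeta\colon\1\to a$ between compact objects of $\C_\N$. Let $T$ be the colimit of the sequence $\1\to a\to a^{\otimes2}\to\cdots$ defined by $\zeta$. Then $f_\N^*T=0$, so $W\otimes T=0$ by Proposition~\ref{prop:detect}. As $W$ is compact, $W\otimes\zeta^{\otimes n}=0$ for some $n$. This is false in the $n$th component.
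\end{proof}

\section{Arcs and uniform nilpotence}

From now on $X$ is a Noetherian scheme, $\Der(X)$ is its derived category of complexes with quasi-coherent cohomology, and all functors are derived. In this section we show that a map which vanishes on arcs is nilpotent, with a uniform exponent.

We use the following facts freely. The compact objects of $\Der(X)$ are the perfect complexes. Every closed subset is the support of a perfect complex, and perfect complexes with the same support generate the same thick ideal~\cite{Thomason}. An object $N$ vanishes if $N\otimes\kappa(x)=0$ for all $x\in X$~\cite{NeemanChrom}.

\subsection{Lifting arcs}
\begin{defn}
An \emph{arc} is a morphism $v\colon\Spec V\to X$ with $V$ a discrete valuation ring. It is an arc \emph{in} a subset $Z$ if the generic point maps to $Z$. It is a \emph{branch} if it is given by a finite ring map $\widehat{\cO}_{X,x}\to V$ for a closed point $x$. A geometric functor $f^*\colon\Der(X)\to\D$ \emph{lifts} $v$ if $v^*\xi_f$ is phantom, that is, if $V\to v^*A_f$ is a pure monomorphism.
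\end{defn}

\begin{lem}\label{lem:lift}
Let $v$ be an arc, let $\varpi\in V$ be a uniformiser, and let $B$ be the commutative $V$-algebra $H^0(v^*A_f)$. The following are equivalent:
\begin{enumerate}
\item $f^*$ lifts $v$;
\item $v^*\zeta=0$ for every $f^*$-null map $\zeta\colon\cO_X\to P$ with $P$ perfect;
\item $\varpi^m\notin\varpi^{m+1}B$ for all $m\geq0$.
\end{enumerate}
\end{lem}
\begin{proof}
Lemma~\ref{lem:factor} gives (1)$\Rightarrow$(2). For the converse, a map from a perfect complex to $v^*I_f$ factors through $v^*\alpha$ for some $\alpha\colon a\to I_f$ with $a$ perfect, and (2) applies to the dual of $\xi_f\alpha$.

Condition (1) says that $H^*(P)\to H^*(P\otimes v^*A_f)$ is injective for every perfect complex $P$ over $V$. Such a complex is a sum of shifts of $V$ and of modules $V/\varpi^{m+1}$. For $P=V/\varpi^{m+1}$ the map is
\[
V/\varpi^{m+1}\longrightarrow B/\varpi^{m+1}B\subseteq H^0(P\otimes v^*A_f),
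\]
which is injective if and only if $\varpi^m\notin\varpi^{m+1}B$. If this holds for all $m$, then $V\to B$ is injective as well.
\end{proof}

The next lemma is a form of the classical determinantal criterion for integral dependence of modules, compare Rees~\cite{Rees}. We include a proof because we need it for branches.

\begin{lem}\label{lem:blowup}
Let $R$ be a Noetherian domain which is not a field, and let $\zeta\colon R\to P$ be a map to a perfect complex which vanishes on every branch of $\Spec R$. Then there is a blow-up $Y\to\Spec R$ in a nonzero ideal such that $\zeta$ vanishes on every affine open subset of $Y$.
\end{lem}
\begin{proof}
Represent $P$ by a bounded complex of finitely generated projective modules. Adding contractible summands, we may assume that $P^{-1}$ and $P^0$ are free. Let $\partial\colon P^{-1}\to P^0$ be the differential and let $z\in P^0$ represent $\zeta$. Then $\zeta$ vanishes over an $R$-algebra $S$ if and only if $z\in\operatorname{im}(\partial\otimes S)$. Let $r$ be the rank of the augmented matrix $(\partial\,|\,z)$, and let $\fa\subseteq\fb$ be the ideals of $r\times r$ minors of $\partial$ and of $(\partial\,|\,z)$. Let $Y$ be the blow-up in $\fb\neq0$.

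We claim that $\fa\cO_Y=\fb\cO_Y$. If not, these ideals differ at some closed point $y\in Y$. Since $\fb\cO_{Y,y}$ is principal, we get $\fa\cO_{Y,y}\subseteq\m_y\fb\cO_{Y,y}$. By properness $y$ lies over a maximal ideal $\m$ of $R$, with finite residue field extension. Choose $0\neq h\in\m\fb$. It is a nonzerodivisor in the maximal ideal of $\widehat{\cO}_{Y,y}$, so there is a one-dimensional quotient domain of $\widehat{\cO}_{Y,y}$ in which $h\neq0$. Its normalisation $V$ is a complete discrete valuation ring which is finite over $\widehat{\cO}_{Y,y}$.

As $\m V\neq0$, the quotient $V/\m V$ is finite over $R/\m$. So $V$ is finite over $\widehat{R}_\m$ and defines a branch. By construction $\fb V\neq0$ and $\fa V\subseteq\m_V\fb V$. But $z\in\operatorname{im}(\partial\otimes V)$ by hypothesis, and this forces $\fa V=\fb V$. This contradiction proves the claim.

Thus at each $y\in Y$ the ideal $\fb\cO_{Y,y}$ is generated by an $r\times r$ minor $\Delta$ of $\partial$. The corresponding $r$ columns span the column space of $(\partial\,|\,z)$ over the fraction field. By Cramer's rule, $z$ is a combination of them with coefficients in $\Delta^{-1}\fb\subseteq\cO_{Y,y}$. So $z$ lies in the image of $\partial$ locally on $Y$, and hence on every affine open subset.
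\end{proof}

\begin{cor}\label{cor:branches}
Let $Z\subseteq X$ be closed and let $\zeta\colon\cO_X\to P$ be a map to a perfect complex. If $\zeta$ vanishes on all branches in $Z$ and over all residue fields of $Z$, then it vanishes on all arcs in $Z$.
\end{cor}
\begin{proof}
Let $v$ be an arc with generic point mapping to $z\in Z$, and let $x$ be a closed point of $X$ to which the image of the closed point of $\Spec V$ specialises. Then $v$ factors through an injection $R\to V$, where $R$ is the local ring at $x$ of the integral scheme $\overline{\{z\}}$. If $R$ is a field we are done. Otherwise Lemma~\ref{lem:blowup} applies to $R$. The arc lifts to the resulting blow-up, and lands in an affine open subset of it.
\end{proof}

\subsection{A uniform exponent}
\begin{chunk}\label{inputs}
We need the following published results.
\begin{enumerate}
\item[(i)] A quasi-excellent Noetherian scheme admits an h-cover, that is, a finite type universal submersion, whose source is regular \cite[Expos\'e VII, Th\'eor\`eme 1.1]{ILO}.
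\item[(ii)] Pullback along an h-cover of Noetherian schemes is descendable \cite[Proposition 11.25]{BS}.
\item[(iii)] If $R$ is a regular ring and $Y\to\Spec R$ is proper and surjective, then $R\to\mathrm{R}\Gamma(Y,\cO_Y)$ splits in $\Der(R)$ \cite[Theorem 1.2]{Bhatt}.
\item[(iv)] Over a ring of global dimension $d$, a composite of $d+1$ maps which vanish on cohomology is zero \cite[Theorem 8.3]{Christensen}.
\item[(v)] Flat modules over a Noetherian ring of Krull dimension $d$ have projective dimension at most $d$ \cite[II, \S3.2]{RG}.
\end{enumerate}
\end{chunk}

\begin{prop}\label{prop:uniform}
Let $X$ be a Noetherian scheme which is local, or quasi-excellent of finite Krull dimension, and let $W$ be a perfect complex with support $Z$. There is an integer $n$ with the following property. If $\theta\colon J\to\cO_X$ is a map in $\Der(X)$ such that $v^*\theta$ is phantom for every arc $v$ in $Z$, then $W\otimes\theta^{\otimes n}=0$.
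\end{prop}
\begin{proof}
\emph{Step 1: $X=\Spec R$ with $R$ a regular domain of dimension $d$, and $W=R$.}
If $R$ is a field, the arc $R\to R[[t]]$ shows that $\theta=0$. Otherwise let $\alpha\colon a\to J$ be a map from a perfect complex. The dual $\zeta\colon R\to Da$ of $\theta\alpha$ vanishes on all arcs. Let $Y$ be the blow-up given by Lemma~\ref{lem:blowup}.

We have $\dim Y\leq d$, and any finite subset of $Y$ lies in an affine open subset since $Y$ is projective over $R$. Hence $Y$ is covered by affine opens $U_0,\dots,U_d$: choose $U_i$ to contain the generic points of the complement of the previous ones. Let $e_i$ be the fibre of the map from $\cO_Y$ to the pushforward of $\cO_{U_i}$. As $\zeta_Y$ vanishes on $U_i$, it factors through $e_i\otimes Da_Y$. The object $e_0\otimes\dots\otimes e_d$ vanishes on each $U_i$, so it is zero, and therefore $\zeta_Y^{\otimes(d+1)}=0$. By (\ref{inputs})(iii) we get $\zeta^{\otimes(d+1)}=0$.

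It follows from (\ref{phantom}) that $\theta^{\otimes(d+1)}$ is phantom. So $\theta^{\otimes(d+1)^2}$ is a composite of $d+1$ phantom maps, and it vanishes by (\ref{inputs})(iv).

\emph{Step 2: $X$ is quasi-excellent of finite dimension.}
Give $i\colon Z\to X$ the reduced structure. By (\ref{inputs})(i) and a Zariski refinement, there is an h-cover $q\colon\Spec R\to Z$ with $R$ a finite product of regular domains of finite dimension. Put $g=iq$. By (\ref{inputs})(ii) and the projection formula, $\Der(Z)=\thick(q_*\Der(R))$. The finitely many nonzero cohomology sheaves of $W$ have finite filtrations by $\cO_Z$-modules. Hence $W\in\thick(g_*\Der(R))\subseteq\Nil(g)$, say $W\otimes\xi_g^{\otimes m}=0$.

Every arc of $\Spec R$ gives an arc in $Z$. So Step 1 provides an integer $l$, independent of $\theta$, such that $\theta^{\otimes l}$ is $g^*$-null. By Lemma~\ref{lem:factor} we conclude that $W\otimes\theta^{\otimes lm}=0$.

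\emph{Step 3: $X=\Spec R$ is local of dimension $d$.}
Let $h\colon\Spec\widehat R\to X$ be the completion. The module $\widehat R/R$ is flat and $I_h=\Sigma^{-1}\widehat R/R$. So $\xi_h^{\otimes(d+1)}$ lies in $\mathrm{Ext}^{d+1}_R((\widehat R/R)^{\otimes(d+1)},R)$, which vanishes by (\ref{inputs})(v). As $\widehat R$ is excellent, Step 2 provides an integer $l$, independent of $\theta$, such that $W\otimes\theta^{\otimes l}$ is $h^*$-null. Then $W\otimes\theta^{\otimes l(d+1)}$ is a composite of $d+1$ maps which are $h^*$-null, and it vanishes by Lemma~\ref{lem:factor}.
\end{proof}

\section{The valuative criterion}\label{sec:valuative}

In this section we prove Theorem~\ref{C}. Fix a Noetherian scheme $X$ and a geometric functor $f^*\colon\Der(X)\to\D$. We abbreviate $A=A_f$, so that
\[
Z_f=\{x\in X\mid A\otimes\kappa(x)\neq0\}.
\]

\subsection{Obstructions}
Call $M\in\Der(X)$ an \emph{obstruction} if $f^*M$ is rigid, but $A\otimes\rho_{M,M}$ is not invertible and $f_*\omega_f\otimes M\not\simeq\iHom(A,M)$. Applying $f_*$, we see that an obstruction violates both (2) and (3) of Theorem~\ref{C}.

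\begin{lem}\label{lem:closed}
If $Z_f$ is not stable under specialisation, then there is an obstruction. If it is stable under specialisation, then it is closed, and $f^*W$ generates $\D$ for any perfect complex $W$ with support $Z_f$.
\end{lem}
\begin{proof}
Suppose that $z\in Z_f$ specialises to $y\notin Z_f$. Let $i\colon\Spec\cO_{X,y}\to X$ be the canonical map, let $E$ be the injective hull of $\kappa(y)$ over $\cO_{X,y}$, and put $M=i_*E$. As $E$ is a union of modules of finite length, $A\otimes M=0$. Hence $f^*M=0$ and $f_*\omega_f\otimes M=0$. On the other hand $A_y\neq0$ because $z\in Z_f$. Therefore
\[
\iHom(A,M)\simeq i_*\RHom(A_y,E)\neq0,\qquad
A\otimes\iHom(M,M)\simeq i_*(A_y\otimes\widehat{\cO}_{X,y})\neq0,
\]
and $M$ is an obstruction.

Now suppose that $Z_f$ is stable under specialisation. Let $x$ be a generic point of its closure, and let $\Spec S$ be a nonempty affine open subset of the integral scheme $\overline{\{x\}}$. If $x\notin Z_f$, the unit of the ring $H^0(A\otimes S)$ vanishes over $\kappa(x)$, and hence over $S[1/s]$ for some $s\neq0$. Then $A\otimes S[1/s]=0$, which contradicts the density of $Z_f$ in its closure. So $Z_f$ is closed. Finally $A\otimes L_W\cO_X$ vanishes over every residue field. Thus $f^*L_W\cO_X=0$, and (\ref{torsion}) applies.
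\end{proof}

The following construction is the heart of the converse.

\begin{prop}\label{prop:obstruction}
If $f^*$ fails to lift some branch in $Z_f$, then there is an obstruction.
\end{prop}
\begin{proof}
Let the branch be given by a finite map $S=\widehat{\cO}_{X,x}\to V$ with kernel $\p$. Write $j\colon\Spec S\to X$ for the canonical map and put $A'=j^*A$. Choose $t$ in the maximal ideal of $\cO_{X,x}$ with $t\notin\p$. The local domain $S/\p$ has dimension one, so $\kappa=(S/\p)[1/t]$ is its fraction field. Since the branch is in $Z_f$, we have $A'\otimes\kappa\neq0$. For $N\in\Der(S)$ let $\Gamma_tN$ be the fibre of $N\to N[1/t]$. Let $K$ be the Koszul complex over $S$ on a set of generators of $\p$. We will show that
\[
M=j_*\Gamma_tK
\]
is an obstruction.

\emph{Step 1: $t$ acts nilpotently on $A'\otimes\Gamma_tK$ and on $A'\otimes\Gamma_tDK$.}
The objects $N\in\Der(S)$ such that $t$ is a nilpotent endomorphism of $A'\otimes\Gamma_tN$ form a thick subcategory $\mathcal T$. It contains the modules of finite length.

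By Lemma~\ref{lem:lift} there is a relation $\varpi^m(1-\varpi b)=0$ in $B=H^0(v^*A)$. The ring $B$ acts by endomorphisms on $v^*A\otimes_V\Gamma_tV\simeq A'\otimes_S\Gamma_tV$. The cohomology of this object is $\varpi$-power torsion, so $1-\varpi b$ acts invertibly, and $\varpi^m$ acts as zero. As $t\in\varpi V$, we get $V\in\mathcal T$.

Now $V$ contains a nonzero finite free $S/\p$-module with quotient of finite length, so $S/\p\in\mathcal T$. The cohomology modules of $K$ and $DK$ are finitely generated over $S/\p$. They therefore have finite filtrations with quotients $S/\p$ and $\kappa(x)$, and so $K$ and $DK$ lie in $\mathcal T$.

\emph{Step 2: $f^*M$ is rigid.}
By Step 1 and the projection formula, the endomorphism $t^l$ of $M$ is $f^*$-null for some $l\geq1$. So $f^*M$ is a retract of $f^*\cone(t^l)$. This cone is $j_*(K\otimes\cone(t^l\colon S\to S))$. Its cohomology has finite length and is supported at the closed point $x$, and its stalk at $x$ is a bounded complex of flat $\cO_{X,x}$-modules. Hence it is perfect, and $f^*M$ is compact.

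\emph{Step 3: the two isomorphisms fail.}
The stalk of $M$ at $x$ vanishes on inverting $t$. The same is therefore true of $A\otimes DM\otimes M$ and of $f_*\omega_f\otimes M$. It suffices to show that this is not true of $A\otimes\iHom(M,M)$ or of $\iHom(A,M)$. Note that the stalk of $j_*N$ at $x$ is $N$. Note also that $\RHom_S(N[1/t],P)=0$ for all $N$ and all perfect $P$, since $S$ is $t$-adically complete.

The cohomology of $\Gamma_tK$ is torsion for the maximal ideal, so $j^*M\simeq\Gamma_tK$. Hence
\[
\iHom(M,M)\simeq j_*\RHom_S(\Gamma_tK,\Gamma_tK)\simeq j_*\RHom_S(\Gamma_tK,K)\simeq j_*(DK\otimes K).
\]
The stalk of $A\otimes\iHom(M,M)$ is thus $A'\otimes DK\otimes K$. It remains nonzero after tensoring with $\kappa$, and so also after inverting $t$.

The stalk of $\iHom(A,M)$ is the first term of the triangle
\[
\RHom_S(A',\Gamma_tK)\longrightarrow\RHom_S(A',K)\longrightarrow\RHom_S(A',K[1/t]).
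\]
The middle term is $\RHom_S(A'\otimes\Gamma_tDK,S)$, on which $t$ is nilpotent by Step 1. On the last term $t$ is invertible, so it remains to see that this term is nonzero. If it were zero, then $\RHom_S(A'\otimes\kappa,K[1/t])=0$. As $A'\otimes\kappa$ is a nonzero sum of shifts of $\kappa$, this would give $\RHom_S(\kappa,K[1/t])=0$. But $K[1/t]$ is a nonzero bounded complex whose cohomology modules are $\kappa$-vector spaces, so $\kappa$ maps nontrivially to its lowest cohomology.
\end{proof}

\subsection{Characterising the functors which detect rigidity}
\begin{thm}\label{thm:valuative}
Conditions (1)--(4) of Theorem~\ref{C} are equivalent. If $X$ is local, or quasi-excellent of finite Krull dimension, they are also equivalent to (5) and (6).
\end{thm}
\begin{proof}
Condition (1) implies (2) and (3) by Theorems~\ref{thm:rigid} and~\ref{thm:GD}.

Assume (2) or (3). Then there is no obstruction. By Lemma~\ref{lem:closed} and Proposition~\ref{prop:obstruction}, $Z_f$ is closed and $f^*$ lifts every branch in it. Let $\zeta\colon\cO_X\to P$ be an $f^*$-null map to a perfect complex. It vanishes on these branches by Lemma~\ref{lem:lift}. For $z\in Z_f$, the unit $\kappa(z)\to A\otimes\kappa(z)$ of a nonzero monoid in $\Der(\kappa(z))$ is a split monomorphism, so $\zeta$ vanishes over $\kappa(z)$. By Corollary~\ref{cor:branches}, $\zeta$ vanishes on every arc in $Z_f$. Lemma~\ref{lem:lift} now gives (4).

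Assume (4). Any proper specialisation from $z\in Z_f$ to $y$ is realised by an arc \cite[7.1.9]{EGA}. Since $1\notin\varpi B$ for this arc, we have $v^*A\otimes V/\varpi\neq0$, and so $y\in Z_f$. By Lemma~\ref{lem:closed}, $Z_f$ is the support of a perfect complex $W$ such that $f^*W$ generates $\D$.

If $X$ is local, or quasi-excellent of finite dimension, then Proposition~\ref{prop:uniform} applied to $\theta=\xi_f$ gives $W\in\Nil(f)$. This is (6), and (6)$\Rightarrow$(5)$\Rightarrow$(1) by Proposition~\ref{prop:implications} and Theorem~\ref{thm:rigid}.

It remains to prove (4)$\Rightarrow$(1) for general $X$. We check that $W\otimes W$ satisfies the conditions of Proposition~\ref{prop:detect}. Condition (a) holds by Lemma~\ref{lem:closed}. For (b), let $f^*M$ be compact, put $N=W\otimes M$, and fix $x\in X$. Proposition~\ref{prop:uniform} for $\Spec\cO_{X,x}$ shows that the stalk of $W\otimes\xi_f^{\otimes n}$ at $x$ vanishes for some $n$. So $N_x$ is perfect by Theorem~\ref{thm:compact}.

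Passage to the stalk at $x$ is the finite localisation away from the set $\mathcal P$ of perfect complexes with zero stalk at $x$. By \cite[Theorem 2.1]{NeemanGD}, there is a map $P\to N\oplus\Sigma N$ from a perfect complex whose cone $C$ lies in $\Loc_\otimes(\mathcal P)$. As $f^*C$ is compact, it lies in $\Loc_\otimes(f^*Q)$ for a single $Q\in\mathcal P$. Let $U=X\setminus\supp Q$, an open neighbourhood of $x$.

For $y\in U$ we have $f^*(C\otimes\kappa(y))=0$, and $C\otimes\kappa(y)$ is a sum of shifts of $\kappa(y)$. So $C\otimes\kappa(y)=0$ if $y\in U\cap Z_f$. Therefore $W\otimes C$ vanishes on $U$, and $(W\otimes N)|_U$ is a retract of $(W\otimes P)|_U$. Thus $W\otimes W\otimes M$ is perfect near every point, which proves (b).
\end{proof}

\begin{cor}\label{cor:submersive}
The functor $f^*$ reflects compact objects if and only if it lifts every arc of $X$. If $X$ is local, or quasi-excellent of finite Krull dimension, this holds if and only if $f^*$ is descendable. Pullback along a morphism $g\colon Y\to X$, with $Y$ quasi-compact and quasi-separated, reflects compact objects if and only if $g$ is universally submersive.
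\end{cor}
\begin{proof}
By Proposition~\ref{prop:detect}, $f^*$ reflects compact objects if and only if it detects rigidity and $Z_f=X$. A functor which lifts every arc has $Z_f=X$, as the arcs $\kappa(x)[[t]]$ show. If $Z_f=X$ and $f^*W$ generates $\D$, then $W$ has full support, so $W\in\Nil(f)$ implies $\1\in\Nil(f)$. The first two claims now follow from Theorem~\ref{thm:valuative}.

For the last claim, neither condition changes if we replace $Y$ by the disjoint union of a finite open cover. So we may assume that $Y$ is a finite disjoint union of affine schemes, each mapping into an affine open subset of $X$. Then for an arc $v$ we have $Y\times_X\Spec V=\Spec B$ with $B=H^0(v^*g_*\cO_Y)$. Condition (3) of Lemma~\ref{lem:lift} says that $\varpi$ is not a unit in the quotient of $B$ by its $\varpi$-power torsion. Equivalently, the closure of the generic fibre of $\Spec B\to\Spec V$ meets the special fibre, that is, this map is submersive. A quasi-compact morphism to a Noetherian scheme is universally submersive if and only if its base change to every discrete valuation ring is submersive \cite[Theorem 2.8]{Rydh}.
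\end{proof}

\section{Examples}

We finish with examples on both sides of our criteria. A ring map stands for its extension of scalars functor.

\subsection{Beyond proxy-smallness}
\begin{ex}
For a faithfully flat map of commutative rings, every $f^*$-null map of perfect complexes is zero. So $\1$ is a witness of exponent one. Such a map need not be descendable, by examples of Aoki~\cite{AokiProf} and Zelich~\cite{Zelich}. Since it is conservative, it is then not proxy-descendable either. Thus bounded exponent is strictly weaker than proxy-descendability.
\end{ex}

\begin{ex}
Consider $\Z_{(p)}[x]\to\Z_p$ with $x\mapsto0$. Here $Z_f=V(x)$, and for an arc in $Z_f$ the algebra $B=V\otimes_{\Z_{(p)}}\Z_p$ is faithfully flat over $V$. So this functor is proxy-descendable by Theorem~\ref{C}, though it is not conservative.

It is not proxy-small. Indeed, a perfect complex in $\thick_\otimes(\Z_p)$ is supported on $V(x)$ and is derived $p$-complete. Its cohomology is then finitely generated over $\Z_{(p)}$ and derived $p$-complete, hence finite. Such complexes vanish on inverting $p$, so they cannot generate $\Z_p$.
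\end{ex}

\begin{ex}
Let $R\to S$ be any integral homomorphism with $R$ Noetherian. Going-up shows that every arc in the image of $\Spec S$ lifts. Hence the functor detects rigidity, and Grothendieck duality holds whenever $S\otimes_RM$ is perfect. This covers absolute integral closures and perfections.
\end{ex}

\subsection{Conservative functors which do not detect rigidity}
\begin{ex}
The map $\Z_{(p)}\to\Q\times\mathbb F_p$ is conservative and has semisimple target, but it does not lift the identity arc. Concretely, the module $\Q$ is not perfect but becomes so after base change.
\end{ex}

\begin{ex}
The criterion cannot be read off from the map on Balmer spectra. Let $R$ be the local ring of a nodal complex curve at the node, and let $V$ and $V'$ be the two localisations of its normalisation at maximal ideals. The map $\Spec V\to\Spec R$ is a homeomorphism. However, the torsion-free quotient of $V\otimes_RV'$ is the function field, so the arc $R\to V'$ does not lift. By Theorem~\ref{C}, both the detection of rigidity and Grothendieck duality fail for $R\to V$.
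\end{ex}

\subsection{The Noetherian hypothesis}
\begin{ex}\label{ex:perfect}
Let $k$ be a field and consider
\[
R=k[x_1,x_2,\dots]/(x_ix_j\ (i\neq j),\ x_i^{i+1})\longrightarrow k.
\]
The maximal ideal $\m$ is a direct sum of modules of finite length. So if $k\otimes_RM$ has homology in degrees at least $a$, then so do $\m\otimes_RM$ and $M$. Hence the functor is conservative, and in this situation $H_a(M)\to H_a(k\otimes_RM)$ is surjective.

If $k\otimes_RM$ is compact and nonzero, we can therefore find a map $\Sigma^aR\to M$ which is nonzero over $k$. Passing to its cone lowers $\dim_kH_*(k\otimes_RM)$. By induction $M$ is perfect, so this functor detects rigidity.

On the other hand $\Spec R$ is a point, so every nonzero perfect complex generates the unit thick ideal~\cite{Thomason}. If the functor had bounded exponent, then $R$ would have finite exponent by (\ref{nil}). This is false, since $x_n\colon R\to R$ is $f^*$-null and $x_n^n\neq0$. Thus the Noetherian hypothesis in Theorem~\ref{C} cannot be dropped, and neither can the passage to families in Theorem~\ref{B}.
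\end{ex}

\end{document}
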